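\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),font=\normalfont,itemsep=2pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
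\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A short proof of existence, uniqueness, and blow-up for\\
noncommutative stochastic integral equations in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Jekel, Kemp, and Nikitopoulos that a noncommutative stochastic integral equation has a unique maximal solution in $L^p$, whose norm tends to infinity if its lifetime is finite.
As in their theorem, the coefficient is bounded on $L^p$ balls but is Lipschitz there only for a weaker $L^q$ norm, and all indices $1 \leq q \leq p \leq \infty$ are allowed.

We apply Banach's fixed-point theorem once, on the set of continuations of a given solution that have a prescribed $L^p$ modulus of continuity.
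The argument needs no iterated integrals, no Gr\"onwall inequality, no gluing of solutions, and no integration theory beyond continuous integrands.
It also shows that the control measure in the original hypotheses is unnecessary: the driver need only be a continuous integrator for each of the two norms.

\medskip

\noindent\textbf{Keyphrases:} noncommutative stochastic analysis, integrators, stochastic differential equations, maximal solutions, contraction principle
\end{abstract}

\tableofcontents

\section{Introduction}

In noncommutative probability, a random variable is an element of an operator algebra or of one of its $L^p$ spaces, so a stochastic process is a curve in a Banach space.
A stochastic differential equation (SDE) for such a curve resembles an ordinary differential equation, with the complication that no single norm may suit the problem.
The operator norm controls products and spectra, but a Lipschitz function of a real variable need not be Lipschitz in operator norm when it is applied to self-adjoint operators.
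It is, on the other hand, Lipschitz in $L^q$ for $1<q<\infty$ \cite{PS2011}.

Biane and Speicher constructed an integral against free Brownian motion in \cite{BS1998} and used it to solve free diffusion equations in \cite{BS2001}.
Kargin \cite{Kargin2011} obtained local solutions of free SDEs with locally operator-Lipschitz coefficients by Picard iteration.
Wei and Yin \cite{WY2026a} obtained global $L^2$ solutions, under local Lipschitz and Lyapunov conditions, by an Euler scheme.
Jekel, Kemp, and Nikitopoulos \cite{JKN} then adapted Bichteler's $L^p$-integrators \cite{Bichteler1981} to the noncommutative setting and proved a theorem for general drivers in which two norms are used at once.
It provides a unique maximal solution and says that a finite lifetime forces blow-up.
The blow-up statement has since been used to prove global existence for free SDEs under a one-sided condition on the drift \cite{WY2026b}.

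The purpose of this paper is to simplify the proof of that theorem, the main result of \cite[\S3.1]{JKN}.
We prove it in full, under a weaker hypothesis on the driver, as Theorem \ref{thm.main}.
We take our definitions from \cite{JKN} but use none of its results.

\bigskip

\noindent\textbf{Organization of paper.}
Subsection \ref{subsec.integrators} fixes the terminology, and subsection \ref{subsec.SDEs} explains the idea of the proof and its sources.
Section \ref{sec.integration} states the hypotheses on the driver and integrates continuous processes against it.
Section \ref{sec.SIE} contains the theorem and its proof.
Section \ref{sec.examples}, on which the proof does not depend, shows what is gained by weakening the hypothesis on the driver.

\subsection{Noncommutative \texorpdfstring{$L^p$}{Lp}-integrators}\label{subsec.integrators}

Let $\cA$ be a unital $\mathrm{C}^*$-algebra with a faithful tracial state $\E$.
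For $1\leq p<\infty$, let $L^p(\cA)$ be its completion in the norm $\norm{a}_p \coloneqq \E[|a|^p]^{1/p}$, and put $L^\infty(\cA) \coloneqq \cA$.
For finite $p$, this is also the $L^p$ space of the von Neumann algebra generated by $\cA$ in the GNS representation.
We use the following textbook facts, in which $1/p+1/p'=1$; see \cite{PX2003,DdPS2023}.
\begin{enumerate}[label=(L\arabic*)]
    \item If $q \leq p$, then $L^p(\cA) \subseteq L^q(\cA)$ and $\norm{\cdot}_q \leq \norm{\cdot}_p$.
    H\"older's inequality $|\E[ay]| \leq \norm{a}_{p'}\norm{y}_p$ holds.
    If $y \in L^1(\cA)$ and $\E[ay]=0$ for all $a \in \cA$, then $y=0$.\label{L1}
    \item The pairing $\E[ay]$ identifies $L^p(\cA)$ isometrically with the dual of $L^{p'}(\cA)$ when $1<p<\infty$.
    It does so for $p=\infty$ as well if $\cA$ is a von Neumann algebra and $\E$ is normal.\label{L2}
\end{enumerate}

An increasing family $(\cA_t)_{t \geq 0}$ of unital $\mathrm{C}^*$-subalgebras makes $\cA$ a \textbf{filtered $\mathrm{C}^*$-probability space}.
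We replace $\mathrm{C}^*$ by $\mathrm{W}^*$ when $\cA$ is a von Neumann algebra, $\E$ is normal, and the $\cA_t$ are von Neumann subalgebras.
For finite $p$, the conditional expectation $\E[\,\cdot \mid \cA_t]$ projects $L^p(\cA)$ onto $L^p(\cA_t)$.
The space is \textbf{conditionable} if this is also true for $p=\infty$ and every $t$, as it always is in the $\mathrm{W}^*$ case.
An $L^p(\cA)$-valued function of time is \textbf{adapted} if its value at each $t$ lies in $L^p(\cA_t)$.

Throughout the paper, $\cB$ and $\cC$ are conditionable filtered $\mathrm{C}^*$-probability spaces, both traces are written $\E$, and we fix indices $1 \leq p_0 \leq \infty$ and $1 \leq q \leq p \leq \infty$.
The driver is a function $X \colon \R_+ \to L^{p_0}(\cB)$, and solutions take values in $L^p(\cC)$.

\begin{definition}[Integrands]\label{def.integrands}
A \textbf{compatible normed filtration} $\bG$ consists of increasing complex vector spaces $(\cG_t)_{t \geq 0}$ of bounded real-linear maps $L^{p_0}(\cB) \to L^1(\cC)$ and a norm $\norm{\cdot}_{\bG}$ on their union $\cG_\infty$, such that each $\cG_t$ is complete and
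\[
\E[Sx \mid \cC_t] = S\,\E[x \mid \cB_t] \qquad \big(t \geq 0, \; S \in \cG_t, \; x \in L^{p_0}(\cB)\big).
\]
Continuity and convergence in $\cG_\infty$ always refer to $\norm{\cdot}_{\bG}$.
A $\cG_\infty$-valued function $G$ is \textbf{$\bG$-adapted} if $G(t) \in \cG_t$ at every $t$ in its domain.
The space $\EP_{\bG}$ of \textbf{elementary processes} consists of the finite sums
\[
G = 1_{\{0\}}S_0 + \sum_{i=1}^k 1_{(s_i,t_i]}S_i \qquad (0 \leq s_i < t_i, \; S_0 \in \cG_0, \; S_i \in \cG_{s_i}).
\]
The \textbf{elementary integral} of such a process is
\[
\int_0^t G[\dd X] \coloneqq \sum_{i=1}^k S_i\big[X(t_i \wedge t) - X(s_i \wedge t)\big],
\]
and $\int_s^t$ means $\int_0^t - \int_0^s$.
\end{definition}

\begin{definition}[Integrators]\label{def.integrators}
A sequence of functions $\R_+ \to \cG_\infty$ \textbf{converges locally boundedly} if it converges pointwise and is uniformly bounded on each compact interval.
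The class $\cI_{\bG}$ of \textbf{predictable} processes is the least class containing $\EP_{\bG}$ that is stable under such limits.
One calls $X$ an \textbf{$L^p$-integrator with respect to $\bG$} if the elementary integral extends to a map $I_X$ on $\cI_{\bG}$ with two properties.
Its values are adapted $L^p(\cC)$-valued processes that are right-continuous with left limits, and it turns locally bounded convergence into locally uniform $L^p$ convergence.
The integrator is \textbf{continuous} if every elementary integral is $L^p$-continuous in $t$.
\end{definition}

\subsection{Noncommutative stochastic differential equations}\label{subsec.SDEs}

We study the equation
\begin{equation}
    Y(t) = C(t) + \int_0^t F(s,Y(s))[\dd X(s)],\label{eq.SIE}
\end{equation}
which is an SDE when $C$ is constant.
On each ball of $L^p$, the coefficient $F$ is bounded in a strong norm and Lipschitz from $L^q$ to a weak norm.
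The difficulty is that the Lipschitz condition produces only $L^q$ limits, whereas the solution must be continuous in $L^p$.

The proof in \cite[\S3.2]{JKN}, which is the only earlier proof known to us, runs as follows.
The Picard iterates are shown to converge in $L^q$ by estimating iterated integrals against a control measure.
Duality shows first that the limit takes values in $L^p$ and then that it is continuous there.
A second stochastic integral, constructed for the weak norm, is used to pass to the limit in the equation.
Uniqueness comes from a Gr\"onwall inequality for measures.
Lastly, the equation is restarted with a new forcing term, and the old and new solutions are matched and glued.

We instead put the required properties into the space on which the fixed-point problem is posed.
Given a solution on $[0,r]$, consider its adapted continuations $Y$ to $[0,r+\delta]$ for which $Y-C$ has a prescribed $L^p$ modulus of continuity after time $r$.
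This set is complete in the uniform $L^q$ metric, and the right-hand side of \eqref{eq.SIE} contracts it.
The fixed point is therefore already an $L^p$-continuous solution on all of $[0,r+\delta]$.
On a bounded time interval, $\delta$ depends on the solution only through a bound for its norm at the single time $r$.
This one step gives local existence, maximality, and blow-up, and the same contraction estimate gives uniqueness.

The ingredients are classical.
Contracting in a weak norm on a set that is bounded in a strong norm is a method associated with Kato \cite{Kato1975,Kato1987}.
Invariant sets of equicontinuous paths are familiar from the fixed-point proof of Peano's theorem, and keeping the past fixed while continuing a solution is customary for Volterra equations.
Working on intervals where the driver is small goes back, for semimartingales, to Dol\'eans-Dade \cite{DD1976} and \'Emery \cite{Emery1978}.
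The two-norm hypotheses are due to Jekel, Kemp, and Nikitopoulos, who also use the standard duality argument of Lemma \ref{lem.balls} and prove an increment bound for their Picard limit.
Our contribution is to make that bound the definition of the space, and to observe that the other steps and the control measure can then be dropped.

\section{Noncommutative stochastic integration}\label{sec.integration}

All we ask of the driver is that bounded integrands have small integrals over short intervals.

\begin{assumption}[The driver]\label{ass.driver}
The following conditions hold.
\begin{enumerate}
    \item $X \colon \R_+ \to L^{p_0}(\cB)$ is adapted.\label{item.adapted}
    \item $\bG$ and $\bH$ are compatible normed filtrations, $\cG_t \subseteq \cH_t$ for every $t$, and $\norm{\cdot}_{\bH} \leq \norm{\cdot}_{\bG}$ on $\cG_\infty$.\label{item.filtrations}
    \item For each $T \geq 0$, there is a nondecreasing function $\omega_T \colon \R_+ \to \R_+$, with $\omega_T(\delta) \to 0$ as $\delta \searrow 0$, for which the following holds.
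    If $G \in \EP_{\bG}$ and $0 \leq s \leq t \leq T$, then $\int_s^t G[\dd X] \in L^p(\cC)$ and\label{item.modulus}
    \begin{equation}\label{eq.modulus}
    \begin{split}
        \norm{\int_s^t G[\dd X]}_p & \leq \omega_T(t-s)\sup_{[s,t]}\norm{G}_{\bG}, \\
        \norm{\int_s^t G[\dd X]}_q & \leq \omega_T(t-s)\sup_{[s,t]}\norm{G}_{\bH}.
    \end{split}
    \end{equation}
    \item In the case $q<p=\infty$, the space $\cC$ is a filtered $\mathrm{W}^*$-probability space.\label{item.Wstar}
\end{enumerate}
\end{assumption}

In place of \ref{item.modulus}, the theorem in \cite{JKN} assumes that there are a locally finite, atomless Borel measure $\rho$ on $\R_+$, which we call a \textbf{control measure}, and constants $a_T<\infty$ with
\begin{equation}\label{eq.control}
\begin{split}
    \norm{\int_0^t G[\dd X]}_p & \leq a_T\bigg(\int_{(0,t]}\norm{G}_{\bG}^2\,\dd\rho\bigg)^{\frac12} \qquad (G \in \EP_{\bG}), \\
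    \norm{\int_0^t H[\dd X]}_q & \leq a_T\bigg(\int_{(0,t]}\norm{H}_{\bH}^2\,\dd\rho\bigg)^{\frac12} \qquad (H \in \EP_{\bH})
\end{split}
\end{equation}
for $0 \leq t \leq T$, the integrals being elements of $L^p(\cC)$ and $L^q(\cC)$, respectively.

\begin{lemma}\label{lem.control}
Given \ref{item.adapted} and \ref{item.filtrations} of Assumption \ref{ass.driver}, the existence of a control measure implies \ref{item.modulus}.
\end{lemma}

\begin{proof}
Applying \eqref{eq.control} to $1_{(s,t]}G \in \EP_{\bG} \subseteq \EP_{\bH}$ gives \eqref{eq.modulus} with
\[
\omega_T(\delta) \coloneqq a_T \sup_{0 \leq s \leq T}\rho((s,s+\delta])^{\frac12}.
\]
This tends to zero with $\delta$ because $t \mapsto \rho([0,t])$ is uniformly continuous on $[0,T+1]$.
\end{proof}

Only continuous integrands occur in \eqref{eq.SIE}, and they can be integrated by uniform approximation.

\begin{lemma}[Continuous integrands]\label{lem.integral}
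Suppose Assumption \ref{ass.driver} holds and $G \colon [0,u] \to \cG_\infty$ is continuous and $\bG$-adapted.
Then $G$ is the uniform limit on $[0,u]$ of a sequence $G_n \in \EP_{\bG}$, and
\[
\int_0^t G[\dd X] \coloneqq L^p\text{-}\lim_{n \to \infty}\int_0^t G_n[\dd X] \qquad (0 \leq t \leq u)
\]
exists and is independent of the sequence.
This integral is linear in $G$, depends only on $G|_{[0,t]}$, satisfies \eqref{eq.modulus}, and is adapted and $L^p$-continuous in $t$.
If $X$ is an $L^p$-integrator with respect to $\bG$, then it equals $I_X[1_{(0,u]}G](t)$.
\end{lemma}

\begin{proof}
The left-endpoint step approximations of $G$ are elementary and converge uniformly as the mesh tends to zero.
The first inequality in \eqref{eq.modulus}, applied to differences, shows that the limit exists and depends only on $G|_{[0,t]}$.
Linearity passes to the limit.
So do both inequalities, since $\norm{\cdot}_q \leq \norm{\cdot}_p$ and $\norm{\cdot}_{\bH} \leq \norm{\cdot}_{\bG}$, and the first of them gives continuity in $t$.

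Each nonzero term of $\int_0^t G_n[\dd X]$ has the form $Sx$ with $S \in \cG_t$ and $x \in L^{p_0}(\cB_t)$.
By compatibility, the sum is fixed by $\E[\,\cdot \mid \cC_t]$.
It therefore lies in $L^p(\cC_t)$, and so does the limit.
Finally, $1_{(0,u]}G_n \to 1_{(0,u]}G$ locally boundedly, so the last assertion follows from Definition \ref{def.integrators}.
\end{proof}

\section{Noncommutative stochastic integral equations in \texorpdfstring{$L^p$}{Lp}}\label{sec.SIE}

Assumption \ref{ass.driver} is in force in this section.
Fix $\beta \in \{\emptyset,\sa\}$; as a subscript, $\sa$ selects the self-adjoint elements of a space and $\emptyset$ selects the whole space.
Put
\[
\cV_t \coloneqq L^p(\cC_t)_\beta \quad \text{and} \quad \cV \coloneqq \bigcup_{t \geq 0}\cV_t,
\]
both with the $L^p$ norm.
For an interval $I \subseteq \R_+$, let $\cP(I)$ be the set of continuous $Y \colon I \to \cV$ with $Y(t) \in \cV_t$ for every $t \in I$.
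We abbreviate $\cP([0,u])$ to $\cP_u$, and we allow $u=0$.

\subsection{Setup and statement of the theorem}

\begin{assumption}[The coefficient]\label{ass.coefficient}
The function $F \colon \R_+ \times \cV \to \cG_\infty$ has the following properties.
\begin{enumerate}
    \item $F$ is continuous, and $F(t,\cV_t) \subseteq \cG_t$ for every $t \geq 0$.\label{item.Fcont}
    \item $\int_0^t F(s,Y(s))[\dd X(s)] \in \cV_t$ whenever $t \geq 0$ and $Y \in \cP_t$.\label{item.Fbeta}
    \item For all $T,R \geq 0$, there are constants $M_{T,R},c_{T,R} \in \R_+$ such that
    \[
    \norm{F(t,y)}_{\bG} \leq M_{T,R} \quad \text{and} \quad \norm{F(t,y)-F(t,z)}_{\bH} \leq c_{T,R}\norm{y-z}_q
    \]
    whenever $0 \leq t \leq T$ and $y,z \in \cV$ have $L^p$ norm at most $R$.\label{item.Fbounds}
\end{enumerate}
\end{assumption}

By \ref{item.Fcont}, the integrand in \ref{item.Fbeta} is continuous and $\bG$-adapted, so Lemma \ref{lem.integral} applies to it.
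Condition \ref{item.Fbeta} only asks that the integral be self-adjoint when $\beta=\sa$.

\begin{definition}
Let $C \in \cP(\R_+)$, and let $I \subseteq \R_+$ be an interval with $0 \in I$.
We call $Y \in \cP(I)$ a \textbf{local solution} if \eqref{eq.SIE} holds at every $t \in I$.
\end{definition}

\begin{theorem}[Maximal solutions and blow-up]\label{thm.main}
Suppose Assumptions \ref{ass.driver} and \ref{ass.coefficient} hold, and let $C \in \cP(\R_+)$.
Then \eqref{eq.SIE} has a local solution $Y$ on an interval $[0,T_\ell)$, where $0<T_\ell \leq \infty$, with the following properties.
\begin{enumerate}
    \item Every local solution is the restriction of $Y$ to a subinterval of $[0,T_\ell)$.
    \item If $T_\ell$ is finite, then $\lim_{t \nearrow T_\ell}\norm{Y(t)}_p = \infty$.\label{item.blowup}
\end{enumerate}
\end{theorem}

\begin{remark}
The integrator and coefficient assumptions of \cite[\S3.1]{JKN} contain all of ours, except that a control measure replaces Assumption \ref{ass.driver}\ref{item.modulus}.
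By Lemma \ref{lem.control}, they imply ours.
By the last assertion of Lemma \ref{lem.integral}, the two notions of solution agree.
Theorem \ref{thm.main} thus contains the theorem of Jekel, Kemp, and Nikitopoulos for all $p_0$, $p$, $q$, and $\beta$.
\end{remark}

Their criterion for global existence also follows without Gr\"onwall's inequality.

\begin{corollary}
In Theorem \ref{thm.main}, suppose there are constants $M_T<\infty$ with $\norm{F(t,y)}_{\bG} \leq M_T(1+\norm{y}_p)$ whenever $0 \leq t \leq T$ and $y \in \cV$.
Then $T_\ell = \infty$.
\end{corollary}

\begin{proof}
Suppose $T \coloneqq T_\ell$ is finite, and choose $r \in [0,T)$ with $M_T\,\omega_T(T-r) \leq 1/2$.
For $r \leq u<T$, the number $m_u \coloneqq \sup_{[r,u]}\norm{Y}_p$ is finite, and \eqref{eq.SIE} and \eqref{eq.modulus} give
\[
m_u \leq \norm{Y(r)}_p + 2\sup_{[0,T]}\norm{C}_p + \tfrac12(1+m_u).
\]
Hence $m_u$ is bounded independently of $u$, contrary to Theorem \ref{thm.main}\ref{item.blowup}.
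\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

We first recall why $L^p$ bounds survive $L^q$ limits.

\begin{lemma}\label{lem.balls}
For $t,\lambda \geq 0$, the ball $\{y \in \cV_t : \norm{y}_p \leq \lambda\}$ is closed in $L^q(\cC)$.
\end{lemma}

\begin{proof}
This is clear if $q=p$, so let $q<p$.
An $L^q$ limit $y$ of elements of the ball lies in $L^q(\cC_t)_\beta$, and \ref{L1} gives $|\E[ay]| \leq \lambda\norm{a}_{p'}$ for all $a \in \cC_t$.
By \ref{L2}, together with Assumption \ref{ass.driver}\ref{item.Wstar} if $p=\infty$, the functional $a \mapsto \E[ay]$ is represented by some $z \in L^p(\cC_t)$ with $\norm{z}_p \leq \lambda$.
Then $y=z$ by \ref{L1}.
\end{proof}

We take $U = Y-C$ as the unknown.
Solutions on $[0,u]$ then correspond to fixed points of
\[
\Phi \colon \cP_u \to \cP_u, \qquad (\Phi U)(t) \coloneqq \int_0^t F\big(s,C(s)+U(s)\big)[\dd X(s)].
\]
By Lemma \ref{lem.integral} and Assumption \ref{ass.coefficient}, this map is well defined and commutes with restriction to a shorter interval $[0,r]$.

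Given $T,R \geq 0$, put
\[
R' \coloneqq R+1+\sup_{[0,T]}\norm{C}_p \quad \text{and} \quad \eta \coloneqq (M_{T,R'}+c_{T,R'})\,\omega_T,
\]
and choose $\delta = \delta(T,R) \in (0,1]$ with $\eta(\delta) \leq 1/2$.
Suppose that $0 \leq s \leq t \leq u \leq T$, that $t-s \leq \delta$, and that $U,V \in \cP_u$ have $L^p$ norm at most $R+1$ on $[s,t]$.
The two inequalities in \eqref{eq.modulus} and the two in Assumption \ref{ass.coefficient}\ref{item.Fbounds} give
\begin{align}
    \norm{(\Phi U)(t)-(\Phi U)(s)}_p & \leq \eta(t-s),\label{eq.A} \\
    \norm{(\Phi U)(t)-(\Phi V)(t)}_q & \leq \tfrac12\sup_{[s,t]}\norm{U-V}_q \qquad \text{if } U=V \text{ on } [0,s].\label{eq.B}
\end{align}
In \eqref{eq.B}, we used that the two integrals over $[0,s]$ cancel.
No further estimate on $\Phi$ is needed.

\begin{proposition}[Uniqueness]\label{prop.unique}
For each $u \geq 0$, the map $\Phi$ has at most one fixed point in $\cP_u$.
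\end{proposition}

\begin{proof}
Let $U$ and $V$ be fixed points.
Take $T=u$, and let $R$ bound both of their $L^p$ norms.
If $U=V$ on $[0,s]$, then by \eqref{eq.B} the supremum of $\norm{U-V}_q$ over $[s,(s+\delta)\wedge u]$, which is finite, is at most half of itself and so is zero.
Since $U(0)=V(0)=0$, finitely many such steps give $U=V$.
\end{proof}

\begin{proposition}[Continuation]\label{prop.continue}
Let $T,R,r \geq 0$ and $\delta=\delta(T,R)$, with $r+\delta \leq T$.
Every fixed point $U \in \cP_r$ with $\norm{U(r)}_p \leq R$ extends to a fixed point in $\cP_{r+\delta}$.
\end{proposition}

\begin{proof}
Let $\cK$ be the set of $Z \in \cP_{r+\delta}$ that agree with $U$ on $[0,r]$ and satisfy
\begin{equation}
    \norm{Z(t)-Z(s)}_p \leq \eta(t-s) \qquad (r \leq s \leq t \leq r+\delta).\label{eq.K}
\end{equation}
Give $\cK$ the metric $\sup_{[0,r+\delta]}\norm{Z-Z'}_q$.
It is nonempty because it contains $t \mapsto U(t \wedge r)$.

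The space $\cK$ is complete.
Indeed, a Cauchy sequence $(Z_n)$ converges uniformly in $L^q(\cC)$ to a function $Z$ that agrees with $U$ on $[0,r]$.
For $r \leq s \leq t \leq r+\delta$, Lemma \ref{lem.balls} applied to $Z_n(t)-Z_n(s)$ shows that $Z(t)-Z(s)$ belongs to $\cV_t$ and satisfies \eqref{eq.K}.
Taking $s=r$ gives $Z(t) \in \cV_t$, and \eqref{eq.K} makes $Z$ continuous in $L^p$.
Thus $Z \in \cK$.

By \eqref{eq.K} with $s=r$, every member of $\cK$ has $L^p$ norm at most $R+1/2$ on $[r,r+\delta]$, so \eqref{eq.A} and \eqref{eq.B} apply there.
If $Z \in \cK$, then $\Phi Z = \Phi U = U$ on $[0,r]$, and \eqref{eq.A} says that $\Phi Z$ satisfies \eqref{eq.K}.
Hence $\Phi$ maps $\cK$ into itself.
By \eqref{eq.B} with $s=r$, it is a contraction, and Banach's fixed-point theorem supplies the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $J$ be the set of $u \geq 0$ for which $\Phi$ has a fixed point in $\cP_u$.
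The zero function shows that $0 \in J$, and $J$ is an interval because fixed points restrict to fixed points.
By Proposition \ref{prop.unique}, these fixed points are the restrictions of a single $U \in \cP(J)$.
So $Y \coloneqq C+U$ is a local solution.
If $Y_0$ is any local solution and $u$ lies in its domain, then $(Y_0-C)|_{[0,u]}$ is a fixed point; hence $u \in J$ and $Y_0(u)=Y(u)$.

Put $T_\ell \coloneqq \sup J$.
If $T_\ell=\infty$, there is nothing more to prove.
Otherwise, take $T \coloneqq T_\ell+1$.
Since $\delta(T,R) \leq 1$, Proposition \ref{prop.continue} yields
\begin{equation}
    r \in J \; \text{ and } \; \norm{U(r)}_p \leq R \quad \Longrightarrow \quad r+\delta(T,R) \leq T_\ell.\label{eq.gap}
\end{equation}
Taking $R=\norm{U(r)}_p$ shows that $r<T_\ell$ for every $r \in J$.
Therefore $T_\ell>0$ and $J=[0,T_\ell)$.
For fixed $R$, on the other hand, \eqref{eq.gap} shows that $\norm{U(r)}_p>R$ for every $r \in J$ with $r>T_\ell-\delta(T,R)$.
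Thus $\norm{U(r)}_p \to \infty$ as $r \nearrow T_\ell$.
The same holds for $Y$ because $C$ is bounded on $[0,T_\ell]$.
\end{proof}

\section{Examples}\label{sec.examples}

Control measures for free Brownian motion, $q$-Brownian motion, and classical Brownian motion are constructed in \cite[\S\S2, 4]{JKN}, and Theorem \ref{thm.main} applies to those examples through Lemma \ref{lem.control}.
Here we check Assumption \ref{ass.driver}\ref{item.modulus} in two situations without the help of such a measure.

\subsection{Continuous integrator as driver}

The estimates \eqref{eq.modulus} follow from the qualitative Definition \ref{def.integrators} alone.
This is an instance of the known link between bounded convergence and continuity of the semivariation of an operator-valued measure; compare \cite{Dobrakov1970}.

\begin{proposition}
Suppose \ref{item.adapted} and \ref{item.filtrations} of Assumption \ref{ass.driver} hold.
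If $X$ is a continuous $L^p$-integrator with respect to $\bG$ and a continuous $L^q$-integrator with respect to $\bH$, then \ref{item.modulus} holds.
\end{proposition}

\begin{proof}
Fix $T$.
Let $\omega(\delta) \in [0,\infty]$ be the supremum of $\big\|\int_0^T G[\dd X]\big\|_p$ over all $G \in \EP_{\bG}$ that satisfy $\norm{G}_{\bG} \leq 1$ everywhere and vanish outside some interval $(s,t] \subseteq [0,T]$ of length at most $\delta$.
This function is nondecreasing and subadditive.
We show that $\omega(\delta) \to 0$ as $\delta \searrow 0$.
It is then finite everywhere, and rescaling $1_{(s,t]}G$ gives the first inequality in \eqref{eq.modulus}.

If the limit is not zero, there are $\varepsilon>0$ and processes $G_n$ as above, vanishing outside intervals $(s_n,t_n]$ with $t_n-s_n \to 0$, such that $\big\|\int_0^T G_n[\dd X]\big\|_p>\varepsilon$.
Passing to a subsequence, assume that $s_n$ and $t_n$ converge to a point $u$.
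Since the integral of $G_n$ is continuous in time, we may set $G_n$ equal to zero on a short interval $(u-\gamma_n,u] \cap \R_+$, with $\gamma_n>0$, and keep the strict inequality.
Now $G_n(u)=0$ for all $n$, while for each $t \neq u$ we have $G_n(t)=0$ for large $n$.
So $G_n \to 0$ locally boundedly, which forces $\int_0^T G_n[\dd X] \to 0$ in $L^p$, a contradiction.

The same argument applies to $\bH$ and $q$.
Take $\omega_T$ to be the larger of the two resulting functions.
\end{proof}

\subsection{Classical Poisson driver}

Finally, we show that Assumption \ref{ass.driver} does not imply the existence of a control measure.
Let $N$ be a rate-one Poisson process on a filtered probability space $(\Omega,\cF,(\cF_t)_{t \geq 0},P)$.
Take $\cB=\cC=L^\infty(\cF)$ with the filtration $(L^\infty(\cF_t))_{t \geq 0}$, take $2<p=q=p_0<\infty$, and put $X(t) \coloneqq N_t$.
Let $\cG_t=\cH_t$ consist of the maps $x \mapsto yx$ with $y \in L^p(\cF_t)$, normed by $\norm{y}_p$.
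Only item \ref{item.modulus} of the assumption needs checking.

An elementary $G$ is multiplication by a predictable step process $(y_v)_{v \geq 0}$.
Fix $s<t$, and put $m \coloneqq \sup_{s \leq v \leq t}\norm{y_v}_p$ and $A_v \coloneqq \int_{(s,v]}|y|\,\dd N$.
Since the increments of $N$ are independent of the past, $A_t \in L^p$.
Summing the jumps of $A^p$ and using that $N$ has compensator $\dd v$, we get
\[
\E[A_t^p] = \E\int_s^t\big((A_{v-}+|y_v|)^p-A_{v-}^p\big)\,\dd v \leq 2^{p-1}(t-s)\big(\E[A_t^p]+m^p\big).
\]
If $t-s \leq 2^{-p}$, it follows that
\[
\norm{\int_s^t G[\dd X]}_p \leq \norm{A_t}_p \leq 2(t-s)^{\frac1p}m.
\]
Subdividing longer intervals gives \eqref{eq.modulus}.

Suppose now that \eqref{eq.control} held.
Apply it to the indicator of each interval $((k-1)/n,k/n]$, square, and sum over $k=1,\ldots,n$.
Since $\E[N_{1/n}^p] \geq \E[N_{1/n}]=1/n$, we would obtain
\[
n^{1-\frac2p} \leq n\norm{N_{1/n}}_p^2 \leq a_1^2\,\rho((0,1]) \qquad (n \geq 1),
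\]
which is impossible because $p>2$.

\phantomsection
\end{document}
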